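\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\title{Optimal growth in maximal $L^q$-regularity for Hamilton-Jacobi equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
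We determine how fast the maximal regularity norm of the solution to $\partial_tu+(-\Delta)^su+H(x,t,Du)=f$ can grow with $\|f\|_{L^q}$, when $s\in(1/2,1]$ and $H\sim|Du|^\gamma$. For all $\gamma,q>1$, either no bound exists or the growth is an explicit power $\theta>1$. For convex time-independent Hamiltonians the upper and lower bounds match up to a constant factor. The same exponent, with an arbitrarily small loss, is obtained for nonconvex Hamiltonians that are only measurable in time.
\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35R11, 35F21, 35B65, 35Q84.}

\tableofcontents

\section{Introduction}
This paper is concerned with quantitative estimates for the Cauchy problem
\begin{equation}\label{hj}
\begin{cases}
\partial_tu+(-\Delta)^su+H(x,t,Du)=f(x,t)&\text{in }Q_T:=\T\times(0,T),\\
u(x,0)=u_0(x)&\text{in }\T,
\end{cases}
\end{equation}
where $s\in(\frac12,1]$, $f\in L^q(Q_T)$ and $H$ grows like $|Du|^\gamma$, $\gamma>1$. Maximal $L^q$-regularity is a bound on $\partial_tu$, $(-\Delta)^su$ and $|Du|^\gamma$ in $L^q$ in terms of the norms of the data. The exponent singled out by scaling is $q_0=\frac{d+2s}{(2s-1)\gamma'}$.

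For $s<1$, Goffi \cite[Theorem 2.6]{G} proved such a bound when $H=H(x,p)$ is convex in $p$ and H\"older continuous in $x$, and $\frac{d+6s-2}{d+2s}<\gamma<\frac{s}{1-s}$. His theorem requires $q>q_0$ if $\gamma\le2s$, and the stronger condition $q>\frac{(d+2s)(\gamma-1)}{2s-(2-2s)\gamma}$ if $\gamma>2s$. The dependence of the bound on $\|f\|_q$ is not specified.

Our aim is to find this dependence. Under the structural hypotheses of \cite{G}, and for all $\gamma,q>1$, we show that when $u_0=0$ and $N$ is large, the quantity
\[
\sup_{\|f\|_q\le N}\Big(\|\partial_tu\|_q+\|(-\Delta)^su\|_q+\||Du|^\gamma\|_q\Big)
\]
is either infinite or comparable to $N^\theta$. We identify the two cases and compute $\theta$. The formula for $\theta$ changes at a second threshold $q_1=1+\frac{d}{(2s-1)\gamma'}$, and it has a jump at the point where $q=q_0=q_1$. We also show that the exponent stays the same if one drops convexity, allows measurable dependence on $t$, and allows any modulus of continuity in $x$.

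The proof compares $u$, at each level $\Lambda$, with a solution $v_\Lambda$ to
\[
\partial_tv+(-\Delta)^sv+H(x,t,Dv)\in\Lambda\,\mathrm{sign}(u-v).
\]
Since its right-hand side is bounded, $v_\Lambda$ obeys a nearly optimal Lipschitz estimate. The difference $u-v_\Lambda$ satisfies an inequality of obstacle type. By duality with a Fokker-Planck equation, it is small wherever a certain space-time Riesz potential of the data is small. This leads to an inequality for the level sets of $|Du|$.

\smallskip
We turn to earlier work, most of which concerns $s=1$. The stationary problem, raised by P.-L. Lions, was solved in \cite{CGell}. The parabolic problem was treated in \cite{CGpar}. For $\gamma>2$, Cirant \cite{C} obtained interior estimates for all $q>q_0$, and Kong and Zeng \cite{KZ} reached $q=q_0$ for equi-integrable families of sources. These works do not identify the optimal growth. Goffi \cite{G2} proved a linear bound for the stationary problem with $d=\gamma=q=2$ and asked whether it has a parabolic counterpart. Our results answer this in the negative: in that case the optimal growth is $\|f\|_2^4$.

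Several of our tools have known antecedents. The duality is Evans' adjoint method \cite{E}, used with the quantity $\iint|b|^{\gamma'}\rho$ as in \cite{CGpar,G,C}. The doubling of variables is a form of the weak Bernstein method \cite{B}; see \cite{BLT,CLLT} for nonlocal equations. The functions $v_\Lambda$ are in the spirit of Lipschitz truncation and partial balayage. We split a potential as in Hedberg \cite{He}, and use an iteration familiar from Riccati equations \cite{HMV}. The level set argument follows the pattern of \cite{CP,AM}; intrinsic cylinders were used for first order Hamilton-Jacobi equations in \cite{CPT}.

\smallskip
\textit{Outline}. The results are stated in Section \ref{s:main}, and Section \ref{s:lin} gathers linear tools. Section \ref{s:fp} contains the estimate obtained from the Fokker-Planck equation. The upper and lower bounds are proved in Section \ref{s:hj}.

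\section{Assumptions and main results}\label{s:main}
Let $d\ge1$, $s\in(\frac12,1]$, $\gamma>1$ and $1<q<\infty$. The Hamiltonian is a Borel function on $\T\times[0,T]\times\R^d$, of class $C^1$ in $p$. We assume that, for some $C_H>0$ and some nondecreasing $\omega$ with $\omega(0^+)=0$,
\begin{align}
&|H(x,t,0)|\le C_H,\qquad |D_pH(x,t,p)|\le C_H(1+|p|^{\gamma-1}),\tag{H1}\label{H1}\\
&D_pH(x,t,p)\cdot p-H(x,t,p)\ge C_H^{-1}|p|^\gamma-C_H,\tag{H2}\label{H2}\\
&|H(x,t,p)-H(y,t,p)|\le\omega\big(|x-y|+|p|^{-1}\big)|p|^\gamma\quad\text{if }|p|\ge1.\tag{H3}\label{H3}
\end{align}
These follow from (H) and $(H_\alpha)$ in \cite{G}. A nonconvex example is $h(x,t,p/|p|)|p|^\gamma$, with a suitable $h$ that lies between two positive constants, is uniformly continuous in $x$, and is uniformly $C^1$ in its last argument.

A \emph{strong solution} is a function in
\[
\cH_q^{2s}(Q_T)=\{u\in L^q(0,T;H_q^{2s}(\T)):\partial_tu\in L^q(Q_T)\}
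\]
that solves the equation a.e. and has trace $u_0\in W^{2s-2s/q,q}(\T):=(L^q,H^{2s}_q)_{1-1/q,q}$. Set
\[
\sigma=2s,\qquad\beta=(\sigma-1)\gamma',\qquad q_0=\frac{d+\sigma}{\beta},\qquad q_1=1+\frac d\beta .
\]
The number $q_1-q_0$ has the sign of $2s-\gamma$, and
\begin{equation}\label{id}
q_1-q_0+\frac1\beta=\frac1\gamma,\qquad q_0-\frac{d+1}\beta=\frac1{\gamma'}.
\end{equation}
We call $(\gamma,q)$ \emph{admissible} if $q>q_0$, or if $q=q_0$ and $\gamma\ge2s$. Admissible pairs fall into three cases, in which we define
\[
\theta=\begin{cases}
\dfrac{1+\gamma(q-1)}{1+\gamma(q-q_1)}&\text{(I)\quad if $q\ge\max\{q_0,q_1\}$, except when $q=q_0=q_1$},\\[3mm]
\big(1+\gamma(q-1)\big)\dfrac{q_1-q_0}{q-q_0}&\text{(II)\quad if }q_0<q<q_1,\\[3mm]
d+2s&\text{(III)\quad if $q=q_0=q_1$, that is, $\gamma=2s$ and $q=\frac{d+2s}{2s}$}.
\end{cases}
\]

\begin{thm}\label{upper}
Assume \eqref{H1}--\eqref{H3} and let $(\gamma,q)$ be admissible. For all $f\in L^q(Q_T)$ and $u_0\in W^{2s-2s/q,q}(\T)$, problem \eqref{hj} has a unique strong solution. With $N=1+\|f\|_q+\|u_0\|^\gamma_{W^{2s-2s/q,q}}$, it satisfies
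\begin{equation}\label{main}
\|u\|_{\cH_q^{2s}(Q_T)}+\||Du|^\gamma\|_{L^q(Q_T)}\le CN^{\theta+\eta}
\end{equation}
for every $\eta>0$, where $C=C(d,s,\gamma,q,T,C_H,\omega,\eta)$. If $H$ is convex in $p$ and independent of $t$, then \eqref{main} holds with $\eta=0$.
\end{thm}

\begin{thm}\label{lower}
Let $H$ be any Hamiltonian satisfying \eqref{H1}--\eqref{H3}, and let $u_0=0$.
\begin{itemize}
\item[(A)] If $(\gamma,q)$ is admissible, there is $c>0$ such that, for every large $N$, some $f\in L^\infty(Q_T)$ with $\|f\|_q\le N$ gives $\|\partial_tu\|_q\ge cN^\theta$.
\item[(B)] Otherwise there are $f_n\in L^\infty(Q_T)$, bounded in $L^q(Q_T)$, with strong solutions such that $\|\partial_tu_n\|_q\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
One always has $\theta>1$, so a linear estimate never holds. When $\gamma=2s$, the exponent tends to $d+1$ as $q\downarrow q_0$, but equals $d+2s$ at $q_0$. We do not know whether $\eta=0$ is allowed for every $H$ satisfying \eqref{H1}--\eqref{H3}, and we do not claim that the dependence on $u_0$ is optimal.
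\end{rem}

Constants $C,c>0$ depend only on $d,s,\gamma,q,T,C_H,\omega$ and on the parameters shown as subscripts. We write $z=(x,t)$, $z_i=(x_i,t_i)$, and regard functions on a torus as periodic functions on $\R^d$.

\section{Functional setting and linear estimates}\label{s:lin}
Put $A=(-\Delta)^s$ and $\cL=\partial_t+A$. The semigroup $S_t=e^{-tA}$ acts in $x$ by convolution with $k_t(x)=t^{-d/\sigma}k_1(t^{-1/\sigma}x)$, and
\begin{equation}\label{ker}
0<k_1(x)\le C(1+|x|)^{-d-\sigma},\qquad|Dk_{t/2}|\le Ct^{-1/\sigma}k_t;
\end{equation}
see \cite{BJ} for $s<1$. Since $\sigma>1$, the kernel has a finite first moment, and $|A\phi|\le C(\|D\phi\|_\infty+\|D^2\phi\|_\infty)$. Linear maximal regularity \cite{HP}, also recalled in \cite{G}, reads
\begin{equation}\label{cz}
\|u\|_{\cH_q^{2s}(Q_T)}\le C\big(\|\cL u\|_q+\|u(0)\|_{W^{2s-2s/q,q}}\big).
\end{equation}
By \eqref{ker}, the periodization of $Dk$ is in weak $L^{(d+\sigma)/(d+1)}(Q_T)$. Young's inequality, in its weak form if $q=q_0$, therefore gives
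\begin{equation}\label{emb}
\|Du\|_{\gamma q}\le C\|\cL u\|_q\qquad\text{if $q\ge q_0$ and $u(0)=0$}.
\end{equation}

We call $v$ \emph{regular} if $v(t)=\int_0^tS_{t-r}G(r)\,dr$ with $G=\cL v\in L^\infty(Q_T)$. We extend $v$ by zero to $t<0$. Then $v\in\cH^{2s}_p(Q_T)$ for $1<p<\infty$, and $v,Dv$ are H\"older continuous, with bounds depending on $\|G\|_\infty$. The next lemma permits the usual comparison of regular functions with smooth barriers.

\begin{lemma}\label{mp}
Let $\psi$ be continuous on $\R^d\times[t_1,t_2]$, with $D\psi$ and $\cL\psi$ bounded. If $\psi$ attains its maximum at $\bar z$ with $\bar t>t_1$, then $\operatorname*{ess\,lim\,sup}_{z\to\bar z}\cL\psi(z)\ge0$.
\end{lemma}
\begin{proof}
Otherwise Duhamel's formula on $[\bar t-h,\bar t]$ gives $\psi(\bar z)\le\max\psi-ah+o(h)$ for some $a>0$.
\end{proof}

Finally, let $\cM$ be the Hardy-Littlewood maximal operator in $x$. Differentiate the identity $u=S_\tau u+\int_0^\tau S_rAu\,dr$ with $\tau=\ell^\sigma/2$ and use \eqref{ker}. For regular $u,v$ and $\ell>0$ we get
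\begin{equation}\label{grad}
|Du|\le|DS_{\ell^\sigma/2}v|+C\ell^{-1}S_{\ell^\sigma}|u-v|+C\ell^{\sigma-1}\cM(Au)\qquad\text{a.e.}
\end{equation}

\section{Fractional Fokker-Planck equations and a potential estimate}\label{s:fp}
In this section $(\gamma,q)$ is admissible. A \emph{test subsolution} of a differential inequality is a function $w\in\cH^{2s}_2$, with $w$ and $Dw$ bounded and continuous and $w(0)\le0$, that satisfies the inequality a.e. on $\{w>0\}$.

\subsection{The estimate at unit scale}
Let $R\ge1$, $\mathbb T_R=\R^d/R\Z^d$ and $\langle z\rangle=1+\dist(x,R\Z^d)+|t|$. Let $g$ be a bounded function on $\mathbb T_R\times(0,T')$ with values in $\{0\}\cup(1,\infty)$, extended by zero to all times. Given $F\ge\|g\|_q^q$, set
\[
\Phi=\iint g^{q_1}\ \text{ in case (I)},\qquad \Phi=F+F^a\ \text{ in case (II)},\qquad\Phi=\iint g^{q-\alpha}\ \text{ in case (III)}.
\]
Here $a=\frac{q_1-q_0}{q-q_0}>1$, and $\alpha=c(1+F)^{1-\sigma}$ with a small constant $c$ fixed in the proof. No constant below depends on $R$ or $T'$.

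\begin{prop}\label{pot}
There is a function $\Gamma\ge g$ on $\mathbb T_R\times\R$, with $\|\Gamma\|_1\le C\Phi$, that has the following property. If $w$ is a test subsolution of $\cL w+1\le|Dw|^\gamma+g$, and $z_1\in\mathbb T_R\times\R$ satisfies
\begin{equation}\label{good}
\iint\frac{\Gamma(z)}{\langle z-z_1\rangle}\,dz\le1,
\end{equation}
then $S_1w^+(z_0)\le2\langle z_0-z_1\rangle$ for all $z_0\in\mathbb T_R\times(0,T']$.
\end{prop}

\begin{proof}
\textit{Step 1. Duality.} For $0<t<t_0$ put $b=2|Dw|^{\gamma-2}Dw\,\mathbf 1_{\{w>0\}}$ and $\chi=\mathbf 1_{\{w\le0\}}$. At other times put $b=0$ and $\chi=0$. Let $\rho$ solve
\[
-\partial_t\rho+A\rho+\dive(b\rho)+\chi\rho=0\quad\text{in }\mathbb T_R\times(0,t_0+1),\qquad\rho(t_0+1)=\delta_{x_0}.
\]
Thus $\rho(t_0)=S_1\delta_{x_0}$. Since $b,\chi$ are bounded and $t^{-1/\sigma}$ is integrable at $0$, Duhamel's formula defines a solution that is bounded for $t\le t_0$. Mollifying $b$ and $\chi$ shows that $\rho\ge0$ and that, for $\psi\in\cH_2^{2s}$,
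\begin{equation}\label{dual}
\int\psi\rho\,dx\Big|_{t'}^{t''}=\int_{t'}^{t''}\!\!\int(\cL\psi-b\cdot D\psi+\chi\psi)\rho .
\end{equation}
Double integrals involving $\rho$ will be over $\mathbb T_R\times(0,t_0)$. Define
\[
X=\langle z_0-z_1\rangle+\iint\big(1+|b/2|^{\gamma'}\big)\rho,\qquad\mu(z)=\frac X{\langle z-z_1\rangle}.
\]
The choice $\psi=1$ gives $\iint\chi\rho\le1$. Next take $\psi=\Theta(w)$, where $\Theta$ is smooth, convex and zero on $(-\infty,0]$. Since $A\Theta(w)\le\Theta'(w)Aw$, the integrand on the right of \eqref{dual} is at most $\Theta'(w)(g-1-|b/2|^{\gamma'})\rho$. Letting $\Theta'\uparrow\mathbf 1_{(0,\infty)}$ we find
\[
S_1w^+(z_0)+X\le2\langle z_0-z_1\rangle+\iint g\rho .
\]
Condition \eqref{good} says that $\iint\Gamma\mu\le X$. So it suffices to find $\Gamma$, independent of $w,z_0,z_1$, such that
\begin{equation}\label{goal}
\iint g\rho\le\frac X2+\frac12\iint\Gamma\mu .
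\end{equation}

\textit{Step 2. A pointwise inequality.} The function $\psi=1+S_1\dist(\cdot,x_1+R\Z^d)+|t-t_1|$ is comparable to $\langle z-z_1\rangle$, and $|\cL\psi|+|D\psi|\le C$. Hence $\int\langle z-z_1\rangle\rho(z)\,dx\le CX$ for all $t<t_0+1$, by \eqref{dual}. Let
\[
\varphi(y)=(1+|y|^{\sigma'})^{-(d+1)/\sigma'}\ge ck_1(y).
\]
Its periodization is at most $C/(1+\dist(y,R\Z^d))$. The moment bound therefore implies
\begin{equation}\label{mass}
\int_{\R^d}\varphi(y-x)\rho(y,t+\tau)\,dy\le C\mu(x,t)\qquad(0<t<t_0,\ 0\le\tau<1).
\end{equation}
For $0<\ell<1$ set $J_\ell G(t)=\int_0^{\ell^\sigma}|Dk_r|*G(t+r)\,dr$. Duhamel's formula on $[t,t+\ell^\sigma]$ and \eqref{mass} give
\begin{equation}\label{hed}
\rho\le C_1\ell^{-d}\mu_\ell+J_\ell(|b|\rho)\qquad\text{for }0<t<t_0,
\end{equation}
with $\mu_\ell=\mu$. Moreover $\|J_\ell\|_{L^1\to L^1}\le C\ell^{\sigma-1}$. Since $\mu(z')\le\langle z-z'\rangle\mu(z)$, we also have
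\begin{equation}\label{slow}
J_\ell\mu_\ell\le C\ell^{\sigma-1}\mu_\ell .
\end{equation}

\textit{Step 3. Integrability of $\rho$, and case (I).} In this step we use only \eqref{hed}, \eqref{slow} and the fact that $\mu_\ell$ is nondecreasing in $\ell$. Let $\zeta_\ell=(\rho-2C_1\ell^{-d}\mu_\ell)^+\mathbf 1_{\{0<t<t_0\}}$ and $\nu=c\ell^{1-\sigma}$. Insert
\[
|b|\rho\le2\nu C_1\ell^{-d}\mu_\ell+\nu\zeta_\ell+|b|\rho\mathbf 1_{\{|b|>\nu\}}
\]
in \eqref{hed}. If $c$ is small, we get $\zeta_\ell\le\nu J_\ell\zeta_\ell+J_\ell(|b|\rho\mathbf 1_{\{|b|>\nu\}})$, and then $\iint\zeta_\ell\le C\ell^{\sigma-1}\iint_{\{|b|>\nu\}}|b|\rho$. By Fubini's theorem,
\[
\int_0^1\ell^{-\beta}\iint\zeta_\ell\ \frac{d\ell}\ell\le C\iint|b|^{\gamma'}\rho\le CX .
\]
At a point where $g>1$, average the inequality $\rho\le\zeta_\ell+2C_1\ell^{-d}\mu_\ell$ over $\frac\eps2g^{-1/\beta}<\ell<\eps g^{-1/\beta}$, with $\eps<1$. This yields
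\[
g\rho\le C\eps^\beta\int_0^1\ell^{-\beta}\zeta_\ell\frac{d\ell}\ell+C_\eps g^{q_1}\mu_{g^{-1/\beta}} .
\]
Fixing $\eps$ small, we obtain for every measurable $O\subset\{g>1\}$
\begin{equation}\label{kry}
\iint_Og\rho\le\frac X4+C\iint_Og^{q_1}\mu_{g^{-1/\beta}} .
\end{equation}
In case (I) this is \eqref{goal} with $\Gamma=Cg^{q_1}$.

\textit{Step 4. Case (II).} Fix $\ell=c(1+F)^{-1/(\beta(q-q_0))}$ and put $g'=g\mathbf 1_{\{g>\ell^{-\beta}\}}$. As $q>q_0$, the kernel of $J_\ell$ has norm at most $C\ell^{(\sigma-1)(1-q_0/q)}$ in $L^{(\gamma'q)'}$. Young's and H\"older's inequalities give, for the adjoint operator and $r\in\{1,q\}$,
\[
\|(J_\ell^*G)^\gamma\|_r\le C\big(\ell^{\beta(1-q_0/q)}\|G\|_q\big)^{\gamma-1}\|G\|_r\qquad(G\ge0).
\]
Choose $C_2$ such that $|b|y\le\frac14|b/2|^{\gamma'}+C_2y^\gamma$ for $y\ge0$. If $c$ is small, the increasing sequence $G_0=0$, $G_{n+1}=g'+C_2(J_\ell^*G_n)^\gamma$ satisfies $\|G_n\|_r\le2\|g'\|_r$ for $r=1,q$. Its limit solves $G=g'+C_2(J^*_\ell G)^\gamma$. Multiplying \eqref{hed} by $G$, we find
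\[
\iint G\rho\le C_1\ell^{-d}\iint G\mu+\frac X4+C_2\iint(J_\ell^*G)^\gamma\rho .
\]
All terms are finite, so $\iint g'\rho\le X/4+C_1\ell^{-d}\iint G\mu$. Adding \eqref{kry} with $O=\{1<g\le\ell^{-\beta}\}$ gives \eqref{goal} with $\Gamma=C((g-g')^{q_1}+\ell^{-d}G)$. Finally, $\|\Gamma\|_1\le C\ell^{-\beta(q_1-q)}F\le C\Phi$.

\textit{Step 5. Case (III).} Here $\gamma=\beta=\sigma$. We claim that there is $c_0>0$ such that, for all large $Z$, \eqref{hed} holds with
\begin{equation}\label{newmu}
\mu_\ell=Z^{-\sigma'}X+\ell^{\sigma\alpha}\mu,\qquad\alpha=c_0Z^{-\sigma},
\end{equation}
and with $C_1$ independent of $Z$. Since $Z^{\sigma\alpha}\le C$, only $\ell<1/Z$ needs a proof.

Put $e(\xi)=|\xi|^{\sigma'}/(1+|\xi|^{\sigma'})$. We have $\varphi\in C^2$ because $\sigma'\ge2$. Also $A\varphi(0)>0$ and $|A\varphi|\le C(1+|\xi|)^{-d-\sigma}\le C\varphi$. Thus, for some $c_0>0$,
\[
A\varphi\ge(c_0-Ce)\varphi,\qquad-\xi\cdot D\varphi=(d+1)e\varphi,\qquad|D\varphi|\le Ce^{1/\sigma}\varphi .
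\]
Fix $(x,t)$ with $0<t<t_0$. For $\ell^\sigma\le\tau\le Z^{-\sigma}$ let
\[
\psi(y,t+\tau)=(\ell^\sigma/\tau)^\alpha\varphi(\xi),\qquad\xi=\frac{y-x}{Z\tau^{1/\sigma}} .
\]
For large $Z$,
\[
\frac{\tau\cL\psi}\psi\ge-\alpha+\frac{d+1}\sigma e+Z^{-\sigma}(c_0-Ce)\ge\frac e2,\qquad\frac{|D\psi|}\psi\le\frac CZ\Big(\frac e\tau\Big)^{1/\sigma}.
\]
By Young's inequality, $\cL\psi-b\cdot D\psi\ge-CZ^{-\sigma'}|b|^{\sigma'}\psi$. This linear inequality passes to the periodization of $\psi$, which is bounded by $C$. From \eqref{dual} and \eqref{mass} we get
\[
\int_{\R^d}\varphi\Big(\frac{y-x}{Z\ell}\Big)\rho(y,t+\ell^\sigma)\,dy\le C(Z\ell)^{\sigma\alpha}\mu(x,t)+CZ^{-\sigma'}X .
\]
The left side is at least $c\ell^dS_{\ell^\sigma}\rho(x,t+\ell^\sigma)$, and the claim follows.

The weights \eqref{newmu} satisfy \eqref{slow}, so \eqref{kry} gives
\[
\iint g\rho\le\frac X4+CZ^{-\sigma'}FX+C\iint g^{q-\alpha}\mu .
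\]
Let $Z^{\sigma'}$ be a large multiple of $1+F$. Then $\alpha=c(1+F)^{1-\sigma}\le\min\{1,q-1\}$, and \eqref{goal} holds with $\Gamma=Cg^{q-\alpha}$.
\end{proof}

\subsection{The exceptional sets}
\begin{cor}\label{sets}
Let $f\in L^\infty(Q_T)$, extended by zero, with $\|f\|_q\le N$ and $N\ge1$. Let $K\ge1$. For $\lambda\ge K$ put $\Lambda=\lambda/K$ and $\ell=\lambda^{-1/\beta}$. There are sets $E_\lambda\subset\T\times\R$ with the following properties.
\begin{itemize}
\item[(i)] If $w$ is a test subsolution of
\begin{equation}\label{sub}
\cL w+\Lambda/2\le K^{\gamma-1}|Dw|^\gamma+|f|,
\end{equation}
then $S_{\ell^\sigma}w^+(z)\le\Lambda(\ell^\sigma+\ell^{\sigma-1}|x-x_1|+|t-t_1|)$ for all $z$ and all $z_1\notin E_\lambda$. Moreover $S_{\ell^\sigma}w^+\le C(KN)^C\Lambda\ell^\sigma$ everywhere.
\item[(ii)] If $z_1\notin E_\lambda$ and $r\ge1$, the mean of $|f|$ on $\{|x-x_1|<r\ell,\ |t-t_1|<r\ell^\sigma\}$ is at most $C\Lambda$.
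\item[(iii)] $\sum_\lambda\lambda^q|E_\lambda|\le C(KN)^{q\theta}$, where $\lambda\ge K$ runs over the powers of $2$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Proposition \ref{pot} to $4\Lambda^{-1}\ell^{-\sigma}w(\ell x,\ell^\sigma t)$, with
\[
R=\lambda^{1/\beta},\qquad g(x,t)=\lambda^{-1}\big(\tilde f\mathbf 1_{\{\tilde f>\lambda\}}\big)(\ell x,\ell^\sigma t),\qquad\tilde f=4K|f|,\qquad F=(4KN)^q\lambda^{q_0-q}.
\]
Let $E_\lambda$ be the set where \eqref{good} fails, in the original variables. This gives the first bound in (i), and (ii) follows from $\Gamma\ge g$.

For $1<p\le d+1$ we have $|\{\langle z\rangle<r\}|\le Cr^pR^{d+1-p}$. Minkowski's inequality in weak $L^p$ gives
\begin{equation}\label{meas}
\lambda^{q_0}|E_\lambda|\le C_p\Phi^pR^{d+1-p}.
\end{equation}
In particular, the rescaled set has measure at most $C(KN)^C$. Since $|\{\langle z\rangle<r\}|\ge cr$ for $r\ge2$, every point lies within distance $C(KN)^C$ of its complement. This proves the second bound in (i).

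To prove (iii), suppose first that $q>q_0$, and set $a=1$ in case (I). Then $\Phi\le F+F^a$. Let $\lambda_0$ be the level at which $F^a=R$, namely
\[
\lambda_0^{a(q-q_0)+1/\beta}=(4KN)^{aq}.
\]
For $\lambda\le\lambda_0$ we have $F\ge1$, so $\lambda^q|E_\lambda|\le C_p\lambda^{q-q_0}F^{ap}R^{d+1-p}$. At $p=1$ the exponent of $\lambda$ here is $d/\beta$ in case (I) and $q-1$ in case (II). We fix $p>1$ for which it is still positive. For $\lambda\ge\lambda_0$ we have $\Phi\le2\lambda_0^{1/\beta}(\lambda_0/\lambda)^{q-q_0}$, and $p=d+1$ gives the exponent $-d(q-q_0)<0$. Both geometric series are controlled by the value at $\lambda_0$. By \eqref{id}, this value is
\[
C\lambda_0^{q-q_0+(d+1)/\beta}=C\lambda_0^{q-1/\gamma'}=C(4KN)^{q\theta}.
\]

If $q=q_0$, then $F=(4KN)^q$ does not depend on $\lambda$. Put $\alpha=q_0-q_1>0$ in case (I). In both cases (I) and (III),
\[
\Phi=\iint_{\{\tilde f>\lambda\}}\tilde f^q(\lambda/\tilde f)^\alpha\le F,\qquad\sum_\lambda\Phi\le CF/\alpha .
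\]
By \eqref{meas} with $p=d+1$, the sum in (iii) is at most $CF^{d+1}/\alpha\le CF^\theta$.
\end{proof}

\section{Fractional Hamilton-Jacobi equations}\label{s:hj}
Write $\cN[v]=\cL v+H(x,t,Dv)$ and $\ell_m=m^{-\gamma/\beta}$, so that $m\ell_m=m^\gamma\ell_m^\sigma$. Integrating the derivative of $r\mapsto H(x,t,rp)/r$ and using \eqref{H1}--\eqref{H2}, we get for $0\le\kappa\le\frac12$
\begin{equation}\label{str}
\begin{gathered}
c|p|^\gamma-C\le H(x,t,p)\le C(1+|p|^\gamma),\\
\pm\big[H(x,t,(1\pm\kappa)p)-(1\pm\kappa)H(x,t,p)\big]\ge\kappa(c|p|^\gamma-C).
\end{gathered}
\end{equation}
For the upper bound we may assume $H(x,t,0)=0$, moving this bounded term into $f$. We set $H(x,t,p)=H(x,0,p)$ for $t<0$.

\subsection{Lipschitz estimates for bounded right-hand sides}
\begin{prop}\label{lip}
Let $M\ge1$ and let $v$ be regular with $|\cN[v]|\le M^\gamma$. Put
\[
L=\|Dv\|_\infty,\qquad\cD(m)=\frac1{m\ell_m}\sup_{x,y,t}\big(v(y,t)-v(x,t)-m|x-y|\big).
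\]
\begin{itemize}
\item[(a)] $|v(x,t)-v(y,t')|\le CM+CM^\gamma|t-t'|$.
\item[(b)] There is a constant $C_0\ge2$ such that, for $0<\kappa\le\frac12$, $m\ge C_\kappa M$ and all $z_0,y$,
\[
v(y,t_0)-v(z_0)\le C_0m|y-x_0|+\kappa\Big(m\ell_m+\sup_{x,\ t\le t_0}\big[v(z_0)-v(z)-m|x-x_0|-m^\gamma(t_0-t)\big]\Big).
\]
\item[(c)] For every $\eta>0$, $L\le C_\eta M(1+\cD(M))^\eta$ and $L\le C_\eta M^{1+\eta}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\eta_0=(\gamma-1)/\sigma$. It is enough to treat the case $L\le M^{1+\eta_0}$. Indeed, otherwise we apply that case with $M_1=L^{1/(1+\eta_0)}>M$ in place of $M$. Then (c) with $\eta=\eta_0/2$ gives $M_1\le C$, and the statements for $M$ follow.

\textit{Step 1. Doubling the variables.} For $n,\kappa>0$ and the functions $P$ chosen below,
\[
v(y,t)-(1+\kappa)v(x,t)-n|x-y|-\kappa P(x,t)
\]
attains its maximum over $x,y\in\R^d$, $t\le t_0$, say at $(\bar x,\bar y,\bar t)$. If $\bar x=\bar y$, then for all $y$
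\begin{equation}\label{diag}
v(y,t_0)-v(z_0)\le n|y-x_0|+\kappa\sup_{x,\ t\le t_0}\big[v(z_0)+P(z_0)-v(z)-P(z)\big].
\end{equation}
Suppose instead that $h=\bar y-\bar x\ne0$. Then $n|h|\le\osc v(\cdot,\bar t)$, and $p=Dv(\bar y,\bar t)$ has length $n$. Moreover $(1+\kappa)Dv(\bar z)=p-\kappa\xi$, with $\xi=DP(\bar z)$. Lemma \ref{mp}, applied with $y=x+h$, and the continuity of $Dv$ give
\begin{equation}\label{off}
0\le(2+\kappa)M^\gamma+\kappa\|\cL P\|_\infty+\sup_{x,t}\Big[(1+\kappa)H\Big(x,t,\frac{p-\kappa\xi}{1+\kappa}\Big)-H(x+h,t,p)\Big].
\end{equation}
We shall also use that $\cL v\le C_3M^\gamma$, whence
\begin{equation}\label{up}
v(t_0)\le S_\tau v(t_0-\tau)+C_3M^\gamma\tau .
\end{equation}

\textit{Step 2. Proof of (a).} Take $P=(C_3+1)M^\gamma(t_0-t)$. By \eqref{str}, the supremum in \eqref{off} is at most $C(1+\kappa)+(C(1+\kappa)^{1-\gamma}-c)n^\gamma$. Fix $\kappa$ large, and then $n=CM$ with $C$ large. Then \eqref{off} fails, so \eqref{diag} holds. Let $x_0$ minimize $v(\cdot,t_0)$. With $\tau=t_0-t$, \eqref{up} bounds the bracket in \eqref{diag} by
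\[
CL\tau^{1/\sigma}-M^\gamma\tau\le C(L^\sigma M^{-\gamma})^{1/(\sigma-1)}\le CM .
\]
Thus $\osc v(\cdot,t_0)\le CM$. Comparison with affine functions of $t$ gives (a).

\textit{Step 3. Proof of (b).} Take $n=C_0m$ and $P=m\sqrt{\ell_m^2+|x-x_0|^2}+m^\gamma(t_0-t)$. Then $|\xi|\le m$, $|\cL P|\le Cm^\gamma$ and $|h|\le CM/m$. By \eqref{str}, \eqref{H1} and \eqref{H3}, the right side of \eqref{off} is at most
\[
CM^\gamma+\kappa m^\gamma(CC_0^{\gamma-1}-cC_0^\gamma)+\omega(CM/m)\,C_0^\gamma m^\gamma .
\]
Fix $C_0$ large, independently of $\kappa$. The expression is negative for $m\ge C_\kappa M$, and \eqref{diag} gives (b).

\textit{Step 4. Proof of (c).} By \eqref{up},
\[
v(z_0)-v(x,t_0-\tau)\le m\ell_m\cD(m)+m|x-x_0|+Cm\tau^{1/\sigma}+C_3M^\gamma\tau .
\]
For $m\ge CM$ the last two terms add up to at most $Cm\ell_m+m^\gamma\tau$. So (b) gives $\cD(C_0m)\le\vartheta(\cD(m)+1)$, with $\vartheta=C\kappa$. If $\vartheta\le\frac12$ and $m_j=C_0^jC_\kappa M$, then
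\begin{equation}\label{iter}
\cD(m_j)\le C'_\kappa\vartheta^j\cD(M)+2\vartheta .
\end{equation}
We may assume $L\ge M$. Duhamel's formula on an interval of length $\tau$ gives
\[
L\le Cm+C\tau^{-1/\sigma}m\ell_m\cD(m)+C\tau^{1-1/\sigma}L^\gamma .
\]
With $\tau=c\ell_L^\sigma$ we absorb the last term and find $L\le C_4m(1+\cD(m)\ell_m/\ell_L)$.

If $L\ge2C_4m_0$, choose $j$ with $m_j\le L/(2C_4)<m_{j+1}$. Then $\cD(m_j)\ge c_1$, where $c_1>0$ does not depend on $\kappa$. Fix $\kappa$ so that $\vartheta\le\min\{\frac12,\frac{c_1}4,C_0^{-1/\eta}\}$. By \eqref{iter}, $C_0^j\le C_\eta\cD(M)^\eta$, which proves the first estimate. The second follows because $\cD(M)\le C/\ell_M$ by (a).
\end{proof}

\begin{lemma}\label{approx}
For $f\in L^\infty(Q_T)$ there is a regular $u$ with $\cN[u]=f$. For each $\Lambda\ge1$ there is a regular $v_\Lambda$ such that
\[
|\cN[v_\Lambda]|\le\Lambda,\qquad\cN[v_\Lambda]=\pm\Lambda\quad\text{a.e. on }\{\pm(u-v_\Lambda)>0\}.
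\]
\end{lemma}
\begin{proof}
We solve $\cN[u]=f$, and then $\cN[v_n]=\max\{-\Lambda,\min\{\Lambda,n(u-v_n)\}\}$, for a short time by contraction in $C([0,\tau];C^1(\T))$. Proposition \ref{lip}(c) bounds the gradients, so the solutions extend to $[0,T]$, and $\cL v_n$ is bounded uniformly in $n$. Along a subsequence, $v_n$ and $Dv_n$ converge uniformly and $\cL v_n$ converges weakly-$*$. The limit has the required properties.
\end{proof}

\subsection{An inequality for the level sets of the gradient}
Let $(\gamma,q)$ be admissible. Let $f,u,v_\Lambda$ be as in Lemma \ref{approx}, with $\|f\|_q\le N$ and $N\ge1$.

\begin{prop}\label{gl}
There are constants $C_*,\eps_0>0$ with the following property. For each $\eps\in(0,\eps_0]$ there is $K\ge1/\eps$ such that, for all $\lambda\ge K$ and $m=(\eps\lambda)^{1/\gamma}$,
\begin{equation}\label{goodl}
|\{|Du|>C_*m\}|\le C_*|E_\lambda|+|\{\cM(Au)>\eps^{1/\gamma}\lambda\}|+\frac\eps{m^\gamma}\iint_{\{|Du|>m/C_*\}}|Du|^\gamma .
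\end{equation}
One can take $K\le C_{\eps,\eta}N^\eta$ for every $\eta>0$. If $H$ is convex in $p$ and independent of $t$, one can take $K\le C_\eps$.
\end{prop}

As in Corollary \ref{sets}, we write $\Lambda=\lambda/K$ and $\ell=\lambda^{-1/\beta}$. Note that $\cM(Au)\le\eps^{1/\gamma}\lambda$ is equivalent to $\ell^{\sigma-1}\cM(Au)\le m$.

\begin{proof}[Proof in the general case]
Let $L_\Lambda=\|Dv_\Lambda\|_\infty$. Fix $\bar\Lambda\ge1$ and put
\[
K=\eps^{-1}\sup_{1\le\Lambda\le\bar\Lambda}\big(1+L_\Lambda^\gamma/\Lambda\big),
\]
which is finite by Proposition \ref{lip}(c). Let $1\le\Lambda\le\bar\Lambda$ and $w=\pm(u-v_\Lambda)$. On $\{w>0\}$,
\[
\cL w+\Lambda\le|f|+C(1+L_\Lambda+|Dw|)^{\gamma-1}|Dw|\le|f|+\frac\Lambda2+C(\eps K)^{\gamma-1}|Dw|^\gamma .
\]
So $w$ is a test subsolution of \eqref{sub} if $\eps_0$ is small.

We now bound $K$. Suppose $K\le\Lambda\le\bar\Lambda$ and let $M=\Lambda^{1/\gamma}$. Corollary \ref{sets}(i), applied at $\lambda=K\Lambda$ and at $\lambda=\Lambda$, and the semigroup property give
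\[
S_{\ell_M^\sigma}|v_\Lambda-v_{\Lambda/K}|\le C(KN)^CM\ell_M .
\]
Moreover $L_{\Lambda/K}\le M$, and $|v_\Lambda-S_{\ell_M^\sigma}v_\Lambda|\le CL_\Lambda\ell_M\le CKM\ell_M$. Thus $v_\Lambda$ is within $C(KN)^CM\ell_M$ of a function that is $M$-Lipschitz in $x$. This means $\cD(M)\le C(KN)^C$, and Proposition \ref{lip}(c) gives $L_\Lambda^\gamma/\Lambda\le C_\eta(KN)^\eta$. For $\Lambda\le K$ the same bound follows from the second estimate in (c). Hence $K\le C_{\eps,\eta}(KN)^\eta$ for all $\eta>0$. It follows that $K\le C_{\eps,\eta}N^\eta$ for all $\eta>0$, uniformly in $\bar\Lambda$, and we may take $\bar\Lambda=\infty$.

Finally use \eqref{grad} with $v=v_{\lambda/K}$, for which $|Dv|\le m$. Outside $E_\lambda$ we have
\[
\ell^{-1}S_{\ell^\sigma}|u-v|\le2\Lambda\ell^{\sigma-1}=2\lambda^{1/\gamma}/K\le2m .
\]
This proves \eqref{goodl}, even without its last term.
\end{proof}

\begin{proof}[Proof in the convex case]
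Now $K$ will be a large constant depending on $\eps$. Fix $\lambda\ge K$ and $v=v_\Lambda$. We change units, keeping the same letters. Replace $u$ by $(m\ell_m)^{-1}u(\ell_mx,\ell_m^\sigma t)$, and likewise $v$. Replace $f$ by $m^{-\gamma}f(\ell_mx,\ell^\sigma_mt)$ and $H$ by $m^{-\gamma}H(\ell_mx,mp)$, and rescale $E_\lambda$ and $T$ accordingly. The gradient level $m$ becomes $1$, the period becomes $1/\ell_m$, and
\[
\Lambda\ \text{ becomes }\ \delta=\frac1{\eps K},\qquad\ell\ \text{ becomes }\ \eps^{1/\beta}.
\]
Conditions \eqref{H1} and \eqref{str} persist with the same constants. For small $\delta$, Proposition \ref{lip}(b) holds at level $1$ with some $\kappa=\kappa(\delta)$ that tends to $0$ with $\delta$.

\textit{Step 1. A stopping radius.} Put $|z|=|x|+|t|$ and $\cB_r(z_0)=\{|z-z_0|\le r,\ t\le T\}$. Let $r=r(z_0)\ge0$ be the largest radius with $\max_{\cB_r(z_0)}|v-v(z_0)|\ge r$. Equality holds at this radius, and
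\begin{equation}\label{stop}
|v(z)-v(z_0)|\le r+|z-z_0|\qquad\text{for all }z .
\end{equation}
Proposition \ref{lip}(a) gives $r\le C\delta^{1/\gamma}/\ell_m+C\delta r$. So, for small $\delta$,
\begin{equation}\label{small}
r\ell_m\le C\delta^{1/\gamma}.
\end{equation}
By \eqref{stop}, $v(z)-v(z')\le2(r+|z-z_0|)+|z-z'|$. Applying Proposition \ref{lip}(b) at $(x,t)$ and at $(y,t)$, we obtain
\begin{equation}\label{lipx}
|v(y,t)-v(x,t)|\le C|x-y|+C\kappa(1+r+|z-z_0|).
\end{equation}
Compare $v$ for $t'\ge t$ with barriers of the form $\text{const}\pm(C\sqrt{1+|x'-x|^2}+C'(t'-t))$. This gives
\begin{equation}\label{lipt}
|v(z')-v(z)|\le C(1+|z-z'|)+C\kappa(1+r+|z-z_0|)\qquad(t'\ge t).
\end{equation}

\textit{Step 2. If $\cB_r(z_0)\not\subset E_\lambda$, then for all $z$}
\begin{equation}\label{close}
S_{\ell^\sigma}|u-v|(z)\le C\delta(1+r+|z-z_0|).
\end{equation}
Let $\phi=C+r+S_1\dist(\cdot,x_0+\ell_m^{-1}\Z^d)+|t-t_0|$, so that $|D\phi|+|\cL\phi|\le C$. By \eqref{stop} and periodicity, $\Pi=v-v(z_0)+\phi$ satisfies $0\le\Pi\le C(1+r+|z-z_0|)$. Put
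\[
w=\pm(u-v)-\nu\Pi,\qquad\nu=C_5/K=C_5\eps\delta .
\]
With $p=Dv$ and $\xi=Dw+\nu D\phi$ we have $Du=(1\pm\nu)p\pm\xi$. On $\{w>0\}$ we have $\cN[v]=\pm\delta$. There \eqref{str}, \eqref{H1} and Young's inequality give
\begin{align*}
\cL w+\delta&\le|f|+C\nu\mp\big[H(x,(1\pm\nu)p\pm\xi)-(1\pm\nu)H(x,p)\big]\\
&\le|f|+C\nu-c\nu|p|^\gamma+C(1+|p|+|\xi|)^{\gamma-1}|\xi|\\
&\le|f|+C\nu+C\nu^{1-\gamma}|Dw|^\gamma .
\end{align*}
Choose $C_5$ large, and then $\eps_0$ small. Then $w$ is a test subsolution of \eqref{sub} in the present units. Corollary \ref{sets}(i), with $z_1\in\cB_r(z_0)\setminus E_\lambda$, gives $S_{\ell^\sigma}w^+(z)\le\delta(1+|z-z_1|)$. Now \eqref{close} follows from the bound on $\Pi$.

\textit{Step 3. There is $R_0=R_0(\eps)$ such that, if $K\ge R_0$, $r>R_0$ and $\cB_r(z_0)\not\subset E_\lambda$, then}
\begin{equation}\label{cyl}
|\cB_{5r}(z_0)\cap\{|Du|>C_*\}|\le\eps\iint_{\cB_r(z_0)\cap\{|Du|>1/C_*\}}|Du|^\gamma .
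\end{equation}
Here $C_*$ is any sufficiently large constant, independent of $\eps$. Suppose that \eqref{cyl} fails along a sequence with $K_n,r_n\to\infty$, the structural constants and $\eps$ being fixed. Omitting the index on the right, set
\[
U_n(z)=\frac{u(z_0+rz)-v(z_0)}r,\qquad V_n(z)=\frac{v(z_0+rz)-v(z_0)}r,\qquad H_n(x,p)=H(x_0+rx,p).
\]
Along a subsequence the domains converge to $\Omega=\{t<T_\infty\}$, with $T_\infty\in[0,\infty]$. By \eqref{lipt}, we may assume that $V_n$ converges locally uniformly, up to the final time, to a $C$-Lipschitz function $V$. It satisfies $V(0)=0$ and $\max|V|=1$ on $\overline\Omega\cap\{|z|\le1\}$. Since $m^\gamma\ge\eps K_n\to\infty$, \eqref{H1}, \eqref{H3} and \eqref{small} let us assume that $H_n$ converges locally uniformly to a convex function $\bar H(p)$.

We have $|V_n|\le1+|z|$ and $|\partial_tV_n+r_n^{1-\sigma}AV_n+H_n(x,DV_n)|\le\delta_n$. Apply Lemma \ref{mp} with smooth test functions that have bounded first and second derivatives and lie below $-2|z|$ at infinity. The usual stability argument shows that $V$ is a viscosity supersolution of $\partial_tV+\bar H(DV)=0$. As $V$ is Lipschitz,
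\begin{equation}\label{super}
\partial_tV+\bar H(DV)\ge0\qquad\text{a.e. in }\Omega .
\end{equation}

Since $k_{\ell^\sigma}\ge c_\eps$ on the unit ball, \eqref{close} implies
\[
\int_{\R^d}|U_n-V_n|(x,t)(1+|x|)^{-d-\sigma}dx\le C_\eps\delta_n(1+|t|).
\]
Thus $U_n\to V$ and $r_n^{1-\sigma}AU_n\to0$ in distributions. By Corollary \ref{sets}(ii), the rescaled sources tend to $0$ in $L^1_{\rm loc}$. The equation for $U_n$ now shows that $H_n(x,DU_n)\to-\partial_tV$ in distributions. By coercivity, $DU_n\rightharpoonup DV$ in $L^\gamma_{\rm loc}(\Omega)$.

Choose a measurable $\xi\in\partial\bar H(DV)$; then $|\xi|\le C$. If $C_*$ is large, we have, locally uniformly,
\[
H_n(x,DU_n)\ge\bar H(DV)+\xi\cdot(DU_n-DV)+\mathbf 1_{\{|DU_n|>C_*\}}-o(1).
\]
This follows from convexity where $|DU_n|\le C_*$, and from coercivity elsewhere. Integrate against a nonnegative test function and use \eqref{super}. We find that the measure of $\{|DU_n|>C_*\}$ in any bounded set tends to zero.

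Since \eqref{cyl} fails, the integral of $|DU_n|^\gamma$ over $\{|z|\le1,\ |DU_n|>1/C_*\}$ tends to zero as well. As $|H_n(x,p)|\le C|p|^\gamma+o(1)$, we deduce that $|DV|\le1/C_*$ and $|\partial_tV|\le CC_*^{-\gamma}$ on $\Omega\cap\{|z|<1\}$. For large $C_*$ this contradicts $\max|V|=1$.

\textit{Step 4. Covering.} Suppose that $r(z_0)\le R_0$, $z_0\notin E_\lambda$ and $\ell^{\sigma-1}\cM(Au)(z_0)\le1$. By \eqref{grad}, \eqref{lipx} and \eqref{close}, at almost every such point
\[
|Du(z_0)|\le C+C(\kappa+\delta)(1+R_0)/\ell\le C_*,
\]
once $K=K(\eps)$ is large.

By Vitali's lemma and \eqref{small}, there are disjoint balls $\cB_i=\cB_{r(z_i)}(z_i)$ in the periodic domain, with $r(z_i)>R_0$, whose dilates $5\cB_i$ cover $\{r>R_0\}$. If $\cB_i\subset E_\lambda$ we use $|5\cB_i|\le C|\cB_i|$. For the other balls we use \eqref{cyl}. Summing and returning to the original units gives \eqref{goodl}.
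\end{proof}

\subsection{Maximal $L^q$-regularity}
\begin{proof}[Proof of Theorem \ref{upper}]
Let first $f$ be bounded and $u_0=0$. Let $u$ be given by Lemma \ref{approx}, so that $Y=\iint|Du|^{\gamma q}$ is finite. Multiply \eqref{goodl} by $m^{\gamma q}=(\eps\lambda)^q$ and sum over the dyadic $\lambda\ge K$. By Corollary \ref{sets}(iii), the maximal theorem and $q>1$,
\[
Y\le CK^q+C(KN)^{q\theta}+C\eps^{q/\gamma'}\|Au\|_q^q+C\eps Y,
\]
with $C$ independent of $\eps$. By \eqref{cz}, $\|u\|^q_{\cH^{2s}_q}\le C(N^q+Y)$. Fixing $\eps$ small, we get $Y+\|u\|^q_{\cH_q^{2s}}\le C(KN)^{q\theta}$. The two bounds on $K$ in Proposition \ref{gl} give the two forms of \eqref{main}.

For $f\in L^q$, apply this to the truncations of $f$. The solutions $u_n$ are bounded in $\cH_q^{2s}$. By the Aubin-Lions lemma, a subsequence converges weakly, with $Du_n$ converging a.e. As $H(x,t,Du_n)$ is bounded in $L^q$, the limit is a strong solution and satisfies \eqref{main}.

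If two strong solutions $u_1,u_2$ agree up to time $t_1$, then \eqref{emb} and \eqref{H1} give
\[
\|D(u_1-u_2)\|_{\gamma q}\le C\big\|1+|Du_1|+|Du_2|\big\|_{\gamma q}^{\gamma-1}\|D(u_1-u_2)\|_{\gamma q},
\]
with norms over $\T\times(t_1,t_1+\tau)$. For small $\tau$ the solutions therefore agree up to $t_1+\tau$. This proves uniqueness.

For general $u_0$, put $U(t)=(1+t)S_{-t}u_0$ on $[-1,0]$ and extend $f$ there by $\cN[U]$. By \eqref{cz} and \eqref{emb}, the extended source has norm at most $CN$. Apply the result on $(-1,T)$ with zero initial datum. By uniqueness the solution equals $U$ on $[-1,0]$, so its restriction to $Q_T$ is the unique strong solution of \eqref{hj}.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{lower}]
We use bounded sources $f\le0$, for which a regular solution exists by Lemma \ref{approx}. By \eqref{str}, the function $w=Ct-u$ satisfies
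\[
\cL w\ge c_2|Dw|^\gamma+|f|,\qquad w(0)=0,
\]
for some $c_2>0$. In particular $w\ge0$. It suffices to bound $\|\partial_tw\|_q$ from below.

\textit{Step 1. A source on a thin tube.} Let $m$ be large, $\lambda=m^\gamma$, $\ell=\ell_m$ and $1\le R\le1/\ell$. Put $r_0=R\ell$, $h=mr_0$ and $t_1=6h/(c_2\lambda)$. Note that $t_1\le C\ell^{\sigma-1}<T$. With $\psi(y)=\sqrt{1+|y|^2}$, the function $\underline w=\frac{c_2}2\lambda t-m\ell\psi(x/\ell)$ satisfies
\[
\cL\underline w-c_2|D\underline w|^\gamma=\lambda\Big[\frac{c_2}2-A\psi-c_2|D\psi|^\gamma\Big](x/\ell).
\]
The bracket is bounded and tends to $-c_2/2$ at infinity. For large $C$, take $f=-C\lambda$ on $\{\dist(x,\Z^d)\le C\ell,\ t\le t_1\}$ and $f=0$ elsewhere. Comparison gives $w\ge\underline w$ for $t\le t_1$. Hence $w(x,t_1)\ge h$ for $|x|\le r_0$. Since $\|\partial_tw\|_q^q\ge t^{1-q}\|w(t)\|_q^q$ for every $t$, we obtain
\begin{equation}\label{tube}
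\|f\|_q^q\le CR\lambda^{q-q_0},\qquad\|\partial_tw\|^q_q\ge cR^{d+1}\lambda^{q-q_0}.
\end{equation}
By \eqref{id}, the choice $R=1/\ell=\lambda^{1/\beta}$ proves (A) in case (I). If $q<q_0$, take $R=\min\{\lambda^{1/\beta},\lambda^{q_0-q}\}$. Then $\|f\|_q\le C$, while $\|\partial_tw\|_q^q\ge c\min\{\lambda^{q-1/\gamma'},\lambda^{d(q_0-q)}\}\to\infty$. This proves (B) for $q<q_0$.

\textit{Step 2. Spreading after the source is switched off.} In all remaining cases $\gamma\le\sigma\le2$. Let $\phi$ be smooth, equal to $1-|y|^2$ for $|y|\le1$, negative for $|y|>1$ and constant near infinity. For $t\ge t_1$ put $\underline w=h\phi(x/r(t))-e(t)$, where
\[
r'=c_2(h/r)^{\gamma-1},\qquad e'=\|A\phi\|_\infty hr^{-\sigma},\qquad r(t_1)=r_0,\quad e(t_1)=0 .
\]
Where $\underline w>0$, the point $y=x/r$ has $|y|<1$, and
\[
\cL\underline w\le2c_2(h/r)^\gamma|y|^2\le c_2|D\underline w|^\gamma .
\]
As $w\ge0$, comparison gives $w\ge\underline w$. Moreover $t\le Cr(t)^\gamma h^{1-\gamma}$, and while $r\le1$,
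\begin{equation}\label{loss}
\frac eh\le Ch^{1-\gamma}\int_{r_0}^1\varrho^{\gamma-\sigma-1}d\varrho .
\end{equation}
Suppose that $h$ is large and that the right side of \eqref{loss} is at most $\frac12$. Then $r$ reaches $1$ at a time $t_2\le Ch^{1-\gamma}<T$, and
\begin{equation}\label{plateau}
\|w(t)\|_q^q\ge ch^qr(t)^d\qquad(t_1\le t\le t_2).
\end{equation}

If $\gamma<\sigma$, the right side of \eqref{loss} is at most $CR^{1-\sigma}$. Fix a large constant $R$. Then $h=R\lambda^{q_1-q_0}\to\infty$, and \eqref{plateau} at time $t_2$ gives
\[
\|\partial_tw\|_q^q\ge ch^{1+\gamma(q-1)},\qquad\text{while}\qquad\|f\|_q^q\le C\lambda^{q-q_0}.
\]
This proves (A) in case (II), and (B) for $q=q_0$, $\gamma<2s$.

In case (III) we have $h=R$ and $\gamma(q-1)=d$. Given a large $R$, choose $m$ so that $\log(1/r_0)=cR^{\sigma-1}$, with $c$ so small that the right side of \eqref{loss} is at most $\frac12$. Hardy's inequality and \eqref{plateau} give
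\[
\|\partial_tw\|_q^q\ge c\int_{t_1}^{t_2}t^{-q}\|w(t)\|_q^q\,dt\ge cR^{d+1}\int_{r_0}^1\frac{dr}r\ge cR^{d+\sigma}.
\]
Since $\|f\|_q^q\le CR$ by \eqref{tube}, the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} E. Acerbi and G. Mingione, Gradient estimates for a class of parabolic systems, \emph{Duke Math. J.} 136 (2007).
\bibitem{B} G. Barles, A weak Bernstein method for fully nonlinear elliptic equations, \emph{Differential Integral Equations} 4 (1991).
\bibitem{BLT} G. Barles, O. Ley and E. Topp, Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior, \emph{Nonlinearity} 30 (2017).
\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, \emph{Comm. Math. Phys.} 271 (2007).
\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998).
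\bibitem{CPT} P. Cardaliaguet, A. Porretta and D. Tonon, Sobolev regularity for the first order Hamilton-Jacobi equation, \emph{Calc. Var. Partial Differential Equations} 54 (2015).
\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley and E. Topp, Improved regularity for nonlocal Hamilton-Jacobi equations with superlinear Hamiltonians, arXiv:2609.16918.
\bibitem{C} M. Cirant, On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations, \emph{J. Funct. Anal.} 288 (2025); arXiv:2208.00082.
\bibitem{CGell} M. Cirant and A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton-Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021).
\bibitem{CGpar} M. Cirant and A. Goffi, Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to Mean Field Games, \emph{Ann. PDE} 7 (2021).
\bibitem{E} L. C. Evans, Adjoint and compensated compactness methods for Hamilton-Jacobi PDE, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
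\bibitem{G} A. Goffi, Transport equations with nonlocal diffusion and applications to Hamilton-Jacobi equations, \emph{J. Evol. Equ.} 21 (2021); arXiv:2101.00615.
\bibitem{G2} A. Goffi, Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games, arXiv:2603.09515.
\bibitem{HMV} K. Hansson, V. Maz'ya and I. Verbitsky, Criteria of solvability for multidimensional Riccati equations, \emph{Ark. Mat.} 37 (1999).
\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).
\bibitem{HP} M. Hieber and J. Pr\"uss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{KZ} F. Kong and X. Zeng, Maximal regularity and existence for superquadratic parabolic Hamilton-Jacobi equations: the endpoint case, arXiv:2609.33798.
\end{thebibliography}

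\end{document}
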